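\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title{Canonical $\mathbb{Q}$-Fano varieties beyond the Sylvester bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anti-canonical volume of a toric canonical $\bQ$-Fano variety of dimension
$n\geq 3$ is at most $2(s_n-1)^2$, where $s_n$ is the $n$-th Sylvester number.
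We show that this bound fails for non-toric varieties in every dimension
$n\geq 10$, by a doubly exponential factor. We also show that the multiplicity
of a fiber of a canonical Fano fibration of relative Picard number one can
exceed the toric bound in every relative dimension at least $4$.
\end{abstract}

\keywords{$\bQ$-Fano varieties, anti-canonical volumes, Sylvester's sequence,
multiple fibers}
\subjclass[2020]{14J45, 14B05, 14E30, 14M25}
\maketitle

\tableofcontents

\section{Introduction}
All varieties in this paper are defined over $\bC$.

By a {\it $\bQ$-Fano variety} we mean a normal projective variety $X$ such that
$-K_X$ is an ample $\bQ$-Cartier divisor. We call it {\it canonical} (resp.
{\it klt}) if its singularities are canonical (resp. klt).

By Birkar's theorem \cite{Bir21}, the {\it anti-canonical volume} $(-K_X)^n$ of
a canonical $\bQ$-Fano $n$-fold is bounded in terms of $n$, and it is a basic
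problem to find the optimal bound. The standard candidate comes from
{\it Sylvester's sequence} $2,3,7,43,1807,\dots$, defined by $s_1=2$ and
$s_{i+1}=s_i(s_i-1)+1$. The weighted projective space
$$
P_n=\bP\Big(1,1,\frac{2(s_n-1)}{s_{n-1}},\dots,\frac{2(s_n-1)}{s_1}\Big)
$$
is Gorenstein and canonical, and has volume $2(s_n-1)^2$. Constructions based on
this sequence are conjectured to solve many extremal problems in birational
geometry (see, for instance, \cite{ETW, Wan}). In the present case the question
is whether
\begin{align}
(-K_X)^n\leq 2(s_n-1)^2\label{eq sylvester}
\end{align}
for every canonical $\bQ$-Fano variety $X$ of dimension $n\geq 3$. The answer is
known to be positive in the following cases:
\begin{enumerate}
\item $n=3$, where the bound is $72$ (\cite{JZZ}, following \cite{Pro05} for
Gorenstein $X$ and \cite{JLL} for Picard number one);
\item $X$ is $\bQ$-factorial and toric with $\rho(X)=1$ (\cite{AKN}, following
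\cite{Nil07} for Gorenstein $X$);
\item $X$ is any toric variety and $n\geq 4$ (\cite[Corollary~1.3]{BKN});
\item $n=4$ and $X$ is $\bQ$-factorial and Gorenstein with $\rho(X)=1$, where the
bound is $3528$ (\cite[Theorem~1.2]{BY}).
\end{enumerate}
Moreover, in every fixed dimension, toric examples give the correct order of
growth of the volumes of $\epsilon$-lc $\bQ$-Fano varieties as $\epsilon\to 0$
(\cite[Theorem~1.1]{BDY}).

Our main result is that \eqref{eq sylvester} is false in general. Define
$$
t_1=66,\qquad t_{k+1}=t_k(t_k+1).
$$

\begin{thm}\label{mainthm}
For every $n\geq 9$ there is a $\bQ$-factorial canonical $\bQ$-Fano $n$-fold
$X_n$ with $\rho(X_n)=1$ such that $330K_{X_n}$ is Cartier and
$$
(-K_{X_n})^n=\frac{2\,t_{n-3}^2}{5\cdot 66^{\,n-1}}.
$$
It has the following properties:
\begin{enumerate}
\item\label{main 1} $(-K_{X_n})^n>10^6\cdot 2(s_n-1)^2$ for $n\geq 10$;
\item\label{main 2} $(-K_{X_n})^n>s_n^{2.2}$ for all sufficiently large $n$;
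\item\label{main 3} $h^0(X_n,-K_{X_n})>h^0(P_n,-K_{P_n})$ for $n\geq 9$.
\end{enumerate}
\end{thm}

By \eqref{main 2}, even the exponent $2$ in \eqref{eq sylvester} is too small. We
do not decide \eqref{eq sylvester} for $4\leq n\leq 9$, or for Gorenstein
varieties.

For fibrations, the toric bound fails in much lower dimension. Let us call a
projective surjective morphism $f\colon Y\to\bA^1$ with connected fibers an
{\it extremal canonical Fano fibration} if $Y$ is $\bQ$-factorial and canonical,
$-K_Y$ is $f$-ample, and $\rho(Y/\bA^1)=1$. The multiplicities of the fibers of
$f$ are bounded in terms of $\dim Y$ by Birkar's solution of the
M\textsuperscript{c}Kernan--Shokurov conjecture \cite{Bir23}; the toric case is
due to Alexeev and Borisov \cite{AB}. For terminal $3$-folds the optimal bound is
$6$ (\cite{MP}).

\begin{thm}\label{thm fiber}
For every $r\geq 4$ there is an extremal canonical Fano fibration of relative
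dimension $r$ with a fiber of multiplicity $t_{r-2}$. For toric extremal
canonical Fano fibrations of relative dimension $r$, the multiplicity is at most
$2(s_r-1)^2$, which is less than $t_{r-2}$.
\end{thm}

For $r=4$ the two numbers are $4422$ and $3528$.

Both theorems come from one construction, which turns klt singularities of index
$66$ into canonical singularities at the cost of three dimensions.

\begin{thm}\label{thm lift}
Let $Z$ be a klt $\bQ$-Fano variety of dimension $k\geq1$ such that $-66K_Z$ is
Cartier and base point free. Then there is a canonical $\bQ$-Fano variety $X$ of
dimension $k+3$ such that $330K_X$ is Cartier,
$$
(-K_X)^{k+3}=\frac{(-K_Z)^k}{330},\quad\text{and}\quad
h^0(X,-K_X)=h^0(Z,-K_Z).
$$
\end{thm}

Here is the idea. Let $g$ be the equation of a K3 surface of degree $66$ in
$\bP(5,6,22,33)$, which belongs to Reid's list (see \cite{IF}). We adjoin the
four variables of $g$ to the anti-canonical ring of $Z$ and impose one relation
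$g+h=0$, where $h$ is a section of $-66K_Z$. Since $5+6+22+33=66$, this does not
change the degree of the canonical form. For the same reason, the new variables
contribute a positive integer to the age of every non-trivial element of a
stabilizer, so the result is canonical. Three steps of Sylvester's recursion lead
to $s_4-1=42$, whereas these three dimensions allow us to continue the recursion
from $66$. Each further dimension roughly squares the ratio of the two sequences,
and this soon outweighs all other factors.

Several ingredients are borrowed from earlier work. Proving canonicity by
exhibiting a subset of the weights whose sum is divisible by the order of the
group is a device used by Esser, Totaro, and Wang \cite{ETW}. The varieties $Z$
that we use belong to the known Sylvester-type families of toric varieties with
large volume and given index (see \cite{Amb16, Bau}). The space $\bP(5,6,22,33)$
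has the largest Fano index among canonical $\bQ$-Fano $3$-folds (\cite{Wan, JL}).
The toric estimate in Theorem~\ref{thm fiber} adapts a geometry of numbers
argument for lattice simplices (cf. \cite{Ave12}).

Section~\ref{sec 2} collects the facts that we need on quotient singularities,
weighted hypersurfaces, and the two sequences. Section~\ref{sec 3} contains the
construction and the proof of Theorem~\ref{thm lift}. Theorems~\ref{mainthm} and
\ref{thm fiber} are proved in Section~\ref{sec 4}.

\section{Preliminaries}\label{sec 2}
Our terminology for singularities follows \cite{KM}. We write $\{a\}$ for the
fractional part of a real number $a$, and $\mu_e\subset\bC^*$ for the group of
$e$-th roots of unity.

\subsection{Quotient singularities}
\begin{definition}
Let $\gamma$ be an automorphism of finite order of a finite-dimensional vector
space $V$, with eigenvalues $e^{2\pi i\theta_j}$ counted with multiplicity. The
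{\it age} of $\gamma$ is $\age(\gamma,V)=\sum_j\{\theta_j\}$.
\end{definition}

The age is non-negative and additive in short exact sequences. We use the
Reid--Tai criterion in the following form.

\begin{lem}[{\cite[(4.11)]{Rei87}, \cite[Theorem~3.21]{Kol13}}]\label{lem RT}
Let a finite group $G$ act on a smooth quasi-projective variety $U$, possibly
disconnected. Suppose that $\age(\gamma,T_PU)\geq 1$ whenever
$\gamma\in G\setminus\{1\}$ fixes a point $P$. Then $G$ acts freely in
codimension $1$, and $U/G$ is canonical.
\end{lem}

The first assertion holds because an automorphism fixing a hyperplane has age
less than $1$.

\subsection{Weighted hypersurfaces}
\begin{lem}\label{lem rho}
Let $X$ be a hypersurface of dimension at least $3$ in a weighted projective
space, whose equation has no critical point other than the origin. Then $X$ is
$\bQ$-factorial and its divisor class group has rank $1$.
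\end{lem}

\begin{proof}
The affine cone over $X$ is a hypersurface of dimension at least $4$ with at most
an isolated singularity. Its local ring at the origin is factorial by
\cite[XI, Corollaire~3.14]{SGA2}, hence so is its graded coordinate ring. Thus
every prime divisor on $X$ is the zero set of a homogeneous element. A suitable
power of this element defines a Cartier divisor proportional to $\OO_X(1)$.
\end{proof}

\subsection{The two sequences}
Put $e_i=t_i+1$. By induction,
\begin{align}
\prod_{i=1}^{n-1}s_i&=s_n-1, &\sum_{i=1}^{n-1}\frac1{s_i}&=1-\frac{1}{s_n-1},
\label{eq s}\\
\prod_{i=1}^{k-1}e_i&=\frac{t_k}{66}, &\sum_{i=1}^{k-1}\frac1{e_i}
&=\frac1{66}-\frac1{t_k}.\label{eq t}
\end{align}

\begin{lem}\label{lem growth}
For $n\geq5$ we have $t_{n-3}\geq 4422^{2^{n-5}}$ and $s_n\leq 1807^{2^{n-5}}$.
For $n\geq 7$,
$$
\frac{t_{n-3}^2}{(s_n-1)^2}>10^{3\cdot 2^{n-7}}.
$$
\end{lem}

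\begin{proof}
We have $t_2=4422$, $s_5=1807$, $t_{k+1}\geq t_k^2$, and $s_{n+1}\leq s_n^2$.
This gives the first two inequalities. The last one follows since
$(4422/1807)^8>2.4^8>10^3$.
\end{proof}

\section{From index $66$ to canonical singularities}\label{sec 3}
In this section we carry out the construction. Fix variables $x_1,\dots,x_4$ of
degrees $(a_1,a_2,a_3,a_4)=(5,6,22,33)$, and set
$$
g=x_1^{12}x_2+x_2^{11}+x_3^3+x_4^2.
$$
This polynomial is homogeneous of degree $66=\sum a_j$. At a critical point we
have $x_3=x_4=0$, $x_1^{11}x_2=0$, and $x_1^{12}+11x_2^{10}=0$, so the origin is
the only critical point. The morphism $g\colon\bA^4\to\bA^1$ is flat, and its
fibers are irreducible and normal.

\begin{lem}\label{lem age}
Let $\theta\in\bQ\setminus\bZ$, and suppose that $66\theta\in\bZ$ or
$5\theta\in\bZ$. Then
$$
\sum_{j=1}^4\{a_j\theta\}-\{66\theta\}\geq 1.
$$
\end{lem}

\begin{proof}
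If $66\theta\in\bZ$, then $\sum_j\{a_j\theta\}$ is an integer. It is positive
because $5\theta$ and $6\theta$ are not both integers. If $5\theta\in\bZ$, then
$\{6\theta\}=\{66\theta\}$ and
$\{22\theta\}+\{33\theta\}=\{2\theta\}+\{-2\theta\}=1$.
\end{proof}

We state the construction for graded rings, so that it also covers fibrations.

\begin{prop}\label{prop key}
Let $R=\bigoplus_{j\geq0}R_j$ be a finitely generated normal graded domain over
$\bC$ with $R\neq R_0$. Let $T=\Spec R$, and let $T_0\subset T$ be the zero set
of $\bigoplus_{j>0}R_j$. Suppose that
\begin{enumerate}
\item $T$ is canonical, and $\omega_T$ is freely generated by a form $\omega$
that is homogeneous of degree $1$;
\item $\Lambda\subset R_{66}$ is a finite-dimensional subspace with no common
zero outside $T_0$.
\end{enumerate}
For a general $h\in\Lambda$, put
$$
S=R[x_1,x_2,x_3,x_4]/(g+h),\qquad X=\Proj S.
$$
Then $X$ is a normal variety of dimension $\dim T+2$ with canonical
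singularities, and $330K_X$ is Cartier. Moreover, $\bC^*$ acts freely in
codimension $1$ on $\Spec S$, and $\OO_X(-jK_X)\simeq\OO_X(j)$ and
$H^0(X,-jK_X)\simeq S_j$ for all $j\geq0$.
\end{prop}

\begin{proof}
Let $C=\Spec S\subset\bA^4\times T$ and $C^\circ=C\setminus(\{0\}\times T_0)$,
so that $X=C^\circ/\bC^*$. The projection $C\to T$ is the base change of
$g\colon\bA^4\to\bA^1$ by $-h$. So it is flat with irreducible normal fibers, and
$C$ is a normal variety of dimension $\dim T+3$. By adjunction, $\omega_C$ is
freely generated by
$$
\Omega=\operatorname{Res}\frac{dx_1\wedge\dots\wedge dx_4\wedge\omega}{g+h},
$$
which is homogeneous of degree $66+1-66=1$.

\medskip

{\bf Step 1}: a resolution of $C^\circ$.

\medskip

Take a $\bC^*$-equivariant projective resolution $\pi\colon\widetilde T\to T$,
and put $\widetilde C=C^\circ\times_T\widetilde T$. This is the hypersurface
$(g+\pi^*h=0)$ in the complement of $\{0\}\times\pi^{-1}(T_0)$ in
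$\bA^4\times\widetilde T$. The morphism $\widetilde C\to C^\circ$ is projective
and birational, since $C^\circ$ is flat over $T$.

Let $P=(x,\tau)\in\widetilde C$. If $x\neq0$, then $dg\neq0$ at $x$. If $x=0$,
then $\tau\notin\pi^{-1}(T_0)$ and $\pi^*h(\tau)=0$. In this case
$d(\pi^*h)\neq0$ at $\tau$ by (2) and the Bertini theorem. Hence $\widetilde C$
is smooth. Since $T$ is canonical, $\pi^*\omega$ is regular, and the residue
formula shows that $\Omega$ pulls back to a regular form on $\widetilde C$.

\medskip

{\bf Step 2}: if $\zeta=e^{2\pi i\theta}\neq1$ fixes
$P=(x,\tau)\in\widetilde C$, then $\age(\zeta,T_P\widetilde C)\geq1$.

\medskip

First note that the stabilizer of any point of $C^\circ$ is contained in
$\mu_{66}$ or in $\mu_5$. Indeed, some $x_j$ or some element of $\Lambda$ is
non-zero at this point, and the degrees of these functions are $5,6,22,33,66$. So
Lemma~\ref{lem age} applies to $\theta$.

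Consider the $\zeta$-invariant subspace $V=\ker(dg_x)\subset\bC^4$. Then
$V\oplus0$ is contained in $T_P\widetilde C$. If $x\neq0$, then $\bC^4/V$ is a
line on which $\zeta$ acts by $\zeta^{66}$, because $g$ has degree $66$. If
$x=0$, then $V=\bC^4$, and $\zeta^{66}=1$ because some element of $\Lambda$ is
non-zero at $\pi(\tau)$. In both cases,
$$
\age(\zeta,T_P\widetilde C)\geq\age(\zeta,V)
=\sum_{j=1}^4\{a_j\theta\}-\{66\theta\}\geq1.
$$

\medskip

{\bf Step 3}: passing to the quotient.

\medskip

Let $b\in S$ be a non-zero homogeneous element of degree $e>0$. Denote by
$U\subset C^\circ$ and $\widetilde U\subset\widetilde C$ the hypersurfaces
$(b=1)$. The quotients $U/\mu_e$ form an open cover of $X$ as $b$ varies. The
action maps $\bC^*\times U\to C^\circ$ and
$\bC^*\times\widetilde U\to\widetilde C$ are \'etale. So $U$ is normal, and
$\widetilde U\to U$ is a $\mu_e$-equivariant resolution.

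For $P\in\widetilde U$, the space $T_P\widetilde C$ is the direct sum of
$T_P\widetilde U$ and the tangent line to the orbit, and the stabilizer of $P$
acts trivially on this line. By Step 2 and Lemma~\ref{lem RT}, the quotient
$\widetilde U/\mu_e$ is canonical, and $\mu_e$ acts freely in codimension $1$ on
$\widetilde U$, hence also on $U$.

The form $\eta=(\Omega/db)|_U$ generates $\omega_U$, and $\eta^{\otimes e}$ is
$\mu_e$-invariant. Thus $\eta^{\otimes e}$ descends to a generator of
$\OO(eK_{U/\mu_e})$. By Step 1, it is regular on $\widetilde U$, so it defines a
section of $\OO(eK_{\widetilde U/\mu_e})$. As $\widetilde U/\mu_e$ is canonical,
this section is regular on every resolution of $\widetilde U/\mu_e$. Therefore
$U/\mu_e$ is canonical, and so is $X$.

We have also shown that $\bC^*$ acts freely in codimension $1$ on $C^\circ$, and
$C\setminus C^\circ$ has codimension at least $2$ in $C$. So local sections of
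$\OO_X(-jK_X)$ correspond to $\bC^*$-invariant sections of
$\omega_{C}^{\otimes(-j)}$. These are the sections $c\,\Omega^{\otimes(-j)}$ with
$c$ homogeneous of degree $j$. Hence $\OO_X(-jK_X)\simeq\OO_X(j)$, and its space
of global sections is $S_j$ because $C$ is normal. Finally, $\OO_X(330)$ is
invertible, since all stabilizers on $C^\circ$ are contained in $\mu_{330}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm lift}]
Let $R=\bigoplus_{j\geq0}H^0(Z,-jK_Z)$ and $T=\Spec R$. Outside a subset of
codimension at least $2$, the variety $T$ is the complement of the zero section
in the total space of the canonical bundle of the smooth locus of $Z$. The
differential of the tautological $k$-form is a nowhere vanishing top form of
degree $1$ on this space, so it generates $\omega_T$.

The cone $T/\mu_{66}=\Spec\bigoplus_jH^0(Z,-66jK_Z)$ is klt by
\cite[Lemma~3.1]{Kol13}, and $T\to T/\mu_{66}$ is \'etale in codimension $1$. So
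$T$ is klt by \cite[Proposition~5.20]{KM}. As $K_T$ is Cartier, $T$ is canonical.

We may therefore apply Proposition~\ref{prop key} with $\Lambda=R_{66}$. It gives
a canonical $\bQ$-Fano variety $X$ of dimension $k+3$ with $330K_X$ Cartier and
$$
\sum_{j\geq0}h^0(X,-jK_X)\,u^j=
\frac{1-u^{66}}{\prod_{i=1}^4(1-u^{a_i})}\sum_{j\geq0}h^0(Z,-jK_Z)\,u^j.
$$
Comparing the coefficients of $u$ gives $h^0(X,-K_X)=h^0(Z,-K_Z)$. Comparing the
leading terms of the poles at $u=1$ gives
\[
(-K_X)^{k+3}=\frac{66}{5\cdot6\cdot22\cdot33}(-K_Z)^k=\frac{(-K_Z)^k}{330}.
\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec 4}
We now choose the input for the construction of Section~\ref{sec 3}.

\subsection{$\bQ$-Fano varieties}

\begin{prop}\label{prop example}
For every $n\geq5$ there is a $\bQ$-factorial canonical $\bQ$-Fano $n$-fold $X_n$
with $\rho(X_n)=1$ such that $330K_{X_n}$ is Cartier,
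$$
(-K_{X_n})^n=\frac{2\,t_{n-3}^2}{5\cdot66^{\,n-1}},\quad\text{and}\quad
h^0(X_n,-K_{X_n})\geq\frac{2\,t_{n-3}^2}{67\cdot66^{\,n-3}\,(n-4)!}.
$$
\end{prop}

\begin{proof}
Put $k=n-3$, $d=2t_k$, and $q=d/66$. Consider the well-formed weighted projective
space
$$
Z=\bP\Big(1,1,\frac{d}{e_1},\dots,\frac{d}{e_{k-1}}\Big).
$$
By \eqref{eq t}, the weights are integers dividing $d$, and their sum is $q$. So
$-K_Z=\OO_Z(q)$, and $-66K_Z=\OO_Z(d)$ is Cartier and base point free. Also
$$
(-K_Z)^k=\frac{q^k\,e_1\cdots e_{k-1}}{d^{k-1}}=\frac{2t_k^2}{66^{k+1}}.
$$
Let $X_n$ be the variety constructed from $Z$ in Theorem~\ref{thm lift}. It has
the stated volume, because $330=5\cdot 66$.

By construction, $X_n$ is the hypersurface $(g+h=0)$ of degree $d$ in
$$
\bP\Big(5q,6q,22q,33q,1,1,\frac{d}{e_1},\dots,\frac{d}{e_{k-1}}\Big),
$$
where $h$ is a general form of degree $d$ in the last $k+1$ variables. Indeed,
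$S$ is the $q$-th Veronese subring of the coordinate ring of this hypersurface.
The Fermat polynomial of degree $d$ in these $k+1$ variables has no critical
point other than the origin, so the same holds for $h$ and for $g+h$. By
Lemma~\ref{lem rho}, $X_n$ is $\bQ$-factorial with $\rho(X_n)=1$.

Finally, $h^0(X_n,-K_{X_n})=h^0(Z,\OO_Z(q))$ is the number of
$\alpha\in\bZ_{\geq0}^k$ with
$$
\sum_{i=1}^{k-1}\frac{66\,\alpha_i}{e_i}+\frac{\alpha_k}{q}\leq1.
$$
The real non-negative solutions with $\alpha_1=0$ form a simplex of dimension
$k-1$. It is stable under rounding down the coordinates, so its number of lattice
points is at least its volume. This volume is
\[
\frac{q}{(k-1)!}\prod_{i=2}^{k-1}\frac{e_i}{66}
=\frac{2t_k^2}{67\cdot66^{k}\,(k-1)!}.\qedhere
\]
\end{proof}

\subsection{Fano fibrations}

\begin{prop}\label{prop fibration}
For every $r\geq4$ there is an extremal canonical Fano fibration
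$f\colon Y\to\bA^1$ of relative dimension $r$ such that $f^*(0)$ is $t_{r-2}$
times a prime divisor.
\end{prop}

\begin{proof}
Put $k=r-2$, $m=t_k$, and $q=m/66$. Take variables $z_1,\dots,z_{k-1},y,w$ of
weights $m/e_1,\dots,m/e_{k-1},1,0$. By \eqref{eq t}, the sum of the weights is
$q$. Let $G=\mu_q\times\mu_m$ act on $\bA^{k+1}$ by
$$
(\xi,\xi')\cdot(z_i,\,y,\,w)=(\xi^{m/e_i}z_i,\ \xi\xi'^{-1}y,\ \xi'w).
$$
This embeds $G$ in $\operatorname{SL}_{k+1}(\bC)$, so $G$ acts freely in
codimension $1$. Let $R=\bC[z_1,\dots,z_{k-1},y,w]^G$, graded by the weight
divided by $q$. Then $R_0=\bC[w^m]$. The variety $T=\Spec R$ has Gorenstein
quotient singularities, so it is canonical. The standard volume form of
$\bA^{k+1}$ generates $\omega_T$ and has degree $1$.

Let $\Lambda\subset R_{66}$ be spanned by $z_1^{e_1},\dots,z_{k-1}^{e_{k-1}},y^m$.
Its common zero set is $T_0$. Proposition~\ref{prop key} gives a canonical
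variety $Y=\Proj S$ of dimension $k+3=r+1$, with a projective morphism
$f\colon Y\to\Spec R_0=\bA^1$ such that $-K_Y$ is $f$-ample.

The divisor of $w^m$ on $T$ is $m$ times a prime divisor, since
$\bA^{k+1}\to T$ is \'etale in codimension $1$. The same holds on $\Spec S$,
which is flat over $T$ with integral fibers. It then holds on $Y$, since $\bC^*$
acts freely in codimension $1$ on $\Spec S$.

The general element $h\in\Lambda$ is a Fermat polynomial in
$z_1,\dots,z_{k-1},y$, and it does not involve $w$. Hence
$Y=(F\times\bA^1)/\mu_m$, where
$$
F=(g+h=0)\subset
\bP\Big(5q,6q,22q,33q,\frac m{e_1},\dots,\frac m{e_{k-1}},1\Big).
$$
In particular, $f$ is surjective with connected fibers. By Lemma~\ref{lem rho},
$F\times\bA^1$ is $\bQ$-factorial with class group of rank $1$. So its finite
quotient $Y$ is $\bQ$-factorial, and $\rho(Y/\bA^1)=1$.
\end{proof}

\begin{prop}\label{prop toric}
Let $f\colon Y\to\bA^1$ be a toric extremal canonical Fano fibration of relative
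dimension $r\geq 1$, with general fiber $F$. Then the multiplicity of the fiber
over $0$ is at most $(-K_F)^r$.
\end{prop}

\begin{proof}
The fan of $Y$ is simplicial with support $N_\bR\times\bR_{\geq0}$, where $N$ is
a lattice of rank $r$. It has $r+2$ rays because $\rho(Y/\bA^1)=1$. So their
primitive generators are $v_0,\dots,v_r\in N$, which define the fan of $F$, and
one vector $v\in N\oplus\bZ$ whose last coordinate is the multiplicity $m$. Write
$\sum_{i=0}^r\beta_iv_i=0$ with $\beta_i>0$ and $\sum_i\beta_i=1$.

Every $p\in N_\bR\times\bR$ can be written uniquely as
$p=cv+\sum_{i=1}^rc_iv_i$. Put $c_0=0$ and $\ell=c+\sum_ic_i$. The function that
is linear on each cone and equal to $1$ at the primitive generators is given on
$(c\geq0)$ by
$$
A(p)=\ell-\min_{0\leq i\leq r}\frac{c_i}{\beta_i}.
$$
Since $Y$ is canonical, $A(p)\geq1$ for every non-zero lattice point $p$ with
$c\geq0$. Consider the centrally symmetric open parallelepiped
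$$
\Pi=\{\,p\mid |\ell|<1\text{ and }|c_i-\beta_i\ell|<\beta_i
\text{ for }1\leq i\leq r\,\}.
$$
On $\Pi$ we have $c_i/\beta_i>\ell-1$ for all $0\leq i\leq r$. So $A<1$ on
$\Pi\cap(c\geq0)$, and by symmetry $\Pi$ contains no non-zero lattice point. Its
volume is $2^{r+1}m\,\delta\,\beta_1\cdots\beta_r$, where
$\delta=|\det(v_1,\dots,v_r)|$. By Minkowski's theorem,
$$
m\leq\frac{1}{\delta\,\beta_1\cdots\beta_r}.
$$
In the coordinates $b_i=\langle\,\cdot\,,v_i\rangle+1$ for $1\leq i\leq r$, the
polytope of $-K_F$ is given by $b_i\geq0$ and $\sum_{i=1}^r\beta_ib_i\leq1$.
Hence the right-hand side equals $(-K_F)^r$.
\end{proof}

\subsection{Proofs of Theorem~\ref{mainthm} and Theorem~\ref{thm fiber}}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $X_n$ as in Proposition~\ref{prop example}.

For $n\geq10$ we have $5\cdot66^{n-1}<10^{2n-2}$. So by Lemma~\ref{lem growth},
$$
\frac{(-K_{X_n})^n}{2(s_n-1)^2}>10^{\,3\cdot2^{n-7}-2n+2}\geq10^6.
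$$
This proves \eqref{main 1}.

Since $(4422/1807)^{10}>2.4^{10}>1807$, the number $\kappa=4422/1807^{1.1}$ is
greater than $1$. By Lemma~\ref{lem growth},
$$
\frac{(-K_{X_n})^n}{s_n^{2.2}}\geq\frac{2\,\kappa^{2^{n-4}}}{5\cdot66^{n-1}},
$$
which tends to infinity with $n$. This proves \eqref{main 2}.

The number $h^0(P_n,-K_{P_n})$ counts the $\alpha\in\bZ^n_{\geq0}$ with
$$
\lambda(\alpha):=\sum_{i=1}^{n-1}\frac{\alpha_i}{s_i}
+\frac{\alpha_n}{2(s_n-1)}\leq1.
$$
By \eqref{eq s}, $\lambda(1,\dots,1)<1$. So the disjoint cubes $\alpha+[0,1)^n$
lie in the simplex $\bR_{\geq0}^n\cap(\lambda\leq2)$, and
$$
h^0(P_n,-K_{P_n})\leq\frac{2^n\cdot2(s_n-1)^2}{n!}.
$$
Together with Proposition~\ref{prop example} and Lemma~\ref{lem growth}, this gives
$$
\frac{h^0(X_n,-K_{X_n})}{h^0(P_n,-K_{P_n})}>\frac{10^{3\cdot2^{n-7}}}{D_n},
\quad\text{where}\quad
D_n=\frac{2^n\cdot67\cdot66^{n-3}\,(n-4)!}{n!}.
$$
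Now $D_9=512\cdot67\cdot66^6/3024<9.4\cdot10^{11}$, while the numerator is
$10^{12}$ for $n=9$. When $n$ increases by $1$, the numerator is squared and
$D_n$ is multiplied by less than $132$. So the ratio is greater than $1$ for all
$n\geq9$, which proves \eqref{main 3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm fiber}]
The first assertion is Proposition~\ref{prop fibration}. In the toric case, the
fibers over $\bA^1\setminus\{0\}$ are reduced, and they are toric canonical
$\bQ$-Fano $r$-folds. Their volume is at most $2(s_r-1)^2$ by
\cite[Corollary~1.3]{BKN}, so the bound follows from
Proposition~\ref{prop toric}. Finally, Lemma~\ref{lem growth} with $n=r+1$ gives
\[
t_{r-2}\geq\frac{4422}{1807}\,s_{r+1}>2s_{r+1}>2(s_r-1)^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} V.~Alexeev and A.~Borisov, {\it On the log discrepancies in toric
Mori contractions}, Proc. Amer. Math. Soc. {\bf 142} (2014).

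\bibitem{Amb16} F.~Ambro, {\it Variation of log canonical thresholds in linear
systems}, Int. Math. Res. Not. (2016).

\bibitem{Ave12} G.~Averkov, {\it On the size of lattice simplices with a single
interior lattice point}, SIAM J. Discrete Math. {\bf 26} (2012).

\bibitem{AKN} G.~Averkov, J.~Kr\"umpelmann, and B.~Nill, {\it Largest integral
simplices with one interior integral point: solution of Hensley's conjecture and
related results}, Adv. Math. {\bf 274} (2015).

\bibitem{BKN} G.~Balletti, A.~M.~Kasprzyk, and B.~Nill, {\it On the maximum dual
volume of a canonical Fano polytope}, Forum Math. Sigma {\bf 10} (2022).

\bibitem{Bau} A.~B\"auerle, {\it Sharp degree bounds for fake weighted projective
spaces}, Electron. J. Combin. {\bf 31} (2024).

\bibitem{BDY} P.~Bie, P.~Du, and Z.~Yu, {\it Sharp polynomial upper bounds for
anticanonical volumes}, arXiv:2610.10537.

\bibitem{BY} P.~Bie and Z.~Yu, {\it Sharp anticanonical volume bounds for
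Gorenstein Fano fourfolds of Picard number one}, arXiv:2610.09419.

\bibitem{Bir21} C.~Birkar, {\it Singularities of linear systems and boundedness
of Fano varieties}, Ann. of Math. (2) {\bf 193} (2021).

\bibitem{Bir23} C.~Birkar, {\it Singularities on Fano fibrations and beyond},
arXiv:2305.18770.

\bibitem{ETW} L.~Esser, B.~Totaro, and C.~Wang, {\it Varieties of general type
with doubly exponential asymptotics}, Trans. Amer. Math. Soc. Ser. B {\bf 10}
(2023).

\bibitem{SGA2} A.~Grothendieck, {\it Cohomologie locale des faisceaux coh\'erents
et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)}, North-Holland, 1968.

\bibitem{IF} A.~R.~Iano-Fletcher, {\it Working with weighted complete
intersections}, in Explicit birational geometry of $3$-folds, Cambridge Univ.
Press, 2000.

\bibitem{JL} C.~Jiang and H.~Liu, {\it A canonical Fano threefold has Fano index
$\leq 66$}, arXiv:2508.16364.

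\bibitem{JLL} C.~Jiang, H.~Liu, and J.~Liu, {\it Optimal upper bound for degrees
of canonical Fano threefolds of Picard number one}, arXiv:2501.16632.

\bibitem{JZZ} C.~Jiang, T.~Zhang, and Y.~Zou, {\it A canonical Fano threefold has
degree $\leq 72$}, arXiv:2510.06856.

\bibitem{Kol13} J.~Koll\'ar, {\it Singularities of the minimal model program},
Cambridge Univ. Press, 2013.

\bibitem{KM} J.~Koll\'ar and S.~Mori, {\it Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem{MP} S.~Mori and Yu.~Prokhorov, {\it Multiple fibers of del Pezzo
fibrations}, Proc. Steklov Inst. Math. {\bf 264} (2009).

\bibitem{Nil07} B.~Nill, {\it Volume and lattice points of reflexive simplices},
Discrete Comput. Geom. {\bf 37} (2007).

\bibitem{Pro05} Yu.~Prokhorov, {\it On the degree of Fano threefolds with
canonical Gorenstein singularities}, Sb. Math. {\bf 196} (2005).

\bibitem{Rei87} M.~Reid, {\it Young person's guide to canonical singularities},
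Proc. Sympos. Pure Math. {\bf 46}, Part 1, Amer. Math. Soc., 1987.

\bibitem{Wan} C.~Wang, {\it Fano varieties with conjecturally largest Fano
index}, arXiv:2308.06563.

\end{thebibliography}

\end{document}
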